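\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Conf}{Conf}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Fp}{\mathbb{F}_p}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{Grids on real hypersurfaces: a proof by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Blagojevi\'c, Bukh and Karasev that a continuous function on a product of Euclidean spaces is constant on a large grid. We obtain the same dimensions, for any number of factors. The proof uses no cohomology: we force $p$ points to be distinct by $(p-1)/2$ explicit equations, and then count zeros modulo~$p$.
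\end{abstract}

\section{Introduction}

Let $\ex(K_{s,t},n)$ be the largest number of edges in an $n$-vertex graph with no copy of $K_{s,t}$. K\H{o}v\'ari, S\'os and Tur\'an \cite{kst} proved that $\ex(K_{s,t},n)=O(n^{2-1/s})$. For $K_{2,2}$ and $K_{3,3}$ the exponent is attained \cite{ers,brown} by graphs defined over finite fields by the equations
\[
x_1y_1+x_2y_2=1\qquad\text{and}\qquad (x_1-y_1)^2+(x_2-y_2)^2+(x_3-y_3)^2=1.
\]
Both equations also work over $\R$. Call a product $X\times Y$ with $\abs X=\abs Y=s$ an \emph{$s$-by-$s$ grid}. Then the first real hypersurface has no $2$-by-$2$ grid, and the second has no $3$-by-$3$ grid. Blagojevi\'c, Bukh and Karasev found a topological reason why this sequence of examples stops.

\begin{theorem}[\cite{bbk}]\label{thm_main}
Let $p$ be a prime and let $d=2\bigl\lceil\frac{p-1}{4}\bigr\rceil+2$. For every continuous $f\colon\R^d\times\R^d\to\R$ there are $p$-element sets $X,Y\subset\R^d$ such that $f$ is constant on $X\times Y$.
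\end{theorem}

\begin{corollary}[\cite{bbk}]
For these $p$ and $d$, there is a $p$-by-$p$ grid on every nonempty smooth hypersurface $V\subset\R^d\times\R^d$.
\end{corollary}

\begin{proof}[Proof of the corollary from the theorem]
After renaming the variables, $V$ contains the graph $x_1=g(x_2,\dotsc,x_d,y)$ of a continuous function on an open box. The domain of $x_1-g$ is a product of two sets homeomorphic to $\R^d$, so $x_1-g$ equals a constant $c$ on some $p$-by-$p$ grid $X\times Y$. Then $(X-ce_1)\times Y\subset V$.
\end{proof}

We give a simpler proof of Theorem~\ref{thm_main} and of its most general form in \cite{bbk}, which is Theorem~\ref{thm_general} below. The algebraic constructions in \cite{bbk} are independent of these results, and we do not discuss them.

The difficulty in Theorem~\ref{thm_main} is to keep the points of $X$, and those of $Y$, distinct. The original proof does so by working on configuration spaces. It compares two Fadell--Husseini indices in the cohomology of $(\Z/p)^k$. One comes from an Euler class. The other is estimated by the Serre spectral sequence and Cohen's vanishing theorem \cite{cohen}. That estimate also follows from the Goresky--MacPherson formula \cite[Lemma~5]{karasev}, \cite[Section~6.2]{blz}, and related estimates come from cell decompositions \cite[Lemma~6]{karasev}, \cite{bz}. Each of these routes requires a computation in the homology or cohomology of the configuration space.

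The proof below needs no information about the topology of that space. We let the points collide, and add equations that rule the collisions out.

From now on $p=2m+1$ is an odd prime; the case $p=2$ of Theorem~\ref{thm_main} follows from the case $p=3$, as both have $d=4$. Fix a primitive $p$-th root of unity $\zeta$. For $z\in\C$ the notation $z\geq0$ means that $z$ is real and nonnegative. Put
\[
E_n=\{u=(u_0,u_1,\dotsc,u_n)\in\C^{n+1} : \abs u=1,\ u_0^p\geq 0\}.
\]
This compact set is invariant under multiplication by $\zeta$. The first lemma supplies the extra equations.

\begin{lemma}\label{lem_sep}
Let $1\leq n\leq dm$. There are a continuous map $P\colon E_n\to\R^d$ and continuous functions $h_1,\dotsc,h_m\colon E_n\to\C$, with $h_j(\zeta u)=\zeta h_j(u)$, such that the $p$ points
\[
P(u),\ P(\zeta u),\ \dotsc,\ P(\zeta^{p-1}u)
\]
are distinct whenever $h_1(u)=\dotsb=h_m(u)=0$.
\end{lemma}

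The second lemma solves systems of such equations. The group $G=\Fp^k$ acts on $E=E_{n_1}\times\dotsb\times E_{n_k}$ by
\[
g(u^{(1)},\dotsc,u^{(k)})=(\zeta^{g_1}u^{(1)},\dotsc,\zeta^{g_k}u^{(k)}).
\]
A function $F\colon E\to\C$ has \emph{weight} $c\in\Fp^k$ if $F(gu)=\zeta^{\langle c,g\rangle}F(u)$ for all $g$ and $u$. For example, for any $\varphi\colon E\to\C$ the Fourier coefficient
\begin{equation}\label{eq_fourier}
\varphi_c(u)=\frac1{\abs G}\sum_{g\in G}\zeta^{-\langle c,g\rangle}\varphi(gu)
\end{equation}
has weight $c$. Below, $\langle c,w\rangle$ is the linear form with coefficient vector $c$ in variables $w_1,\dotsc,w_k$.

\begin{lemma}\label{lem_zero}
Let $n_1,\dotsc,n_k$ be positive integers with sum $N$, and let $F_1,\dotsc,F_N\colon E\to\C$ be continuous functions of weights $c_1,\dotsc,c_N\in\Fp^k$. If $w_1^{n_1}\dotsm w_k^{n_k}$ has a nonzero coefficient in $\prod_j\langle c_j,w\rangle\in\Fp[w_1,\dotsc,w_k]$, then $F_1,\dotsc,F_N$ have a common zero.
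\end{lemma}

The closest precedent for Lemma~\ref{lem_sep} is due to Karasev and Volovikov \cite[Lemma~5.9]{kv}. To bound the genus of one configuration space, they sort $p$-tuples by the number of distinct entries, and note that $\Z/p$ permutes the nontrivial coincidence patterns freely. We use this observation. What we add is its conversion into $m$ complex equations, which can be imposed on all factors at once with no loss of dimension.

Lemma~\ref{lem_zero} is of a known type. For equal $n_i$ it is in substance a result of Simon \cite[Proposition~7.1]{simon}, who proves it with Chern classes and also uses Fourier coefficients as test functions. Its analogue for $p=2$ is due to Ramos \cite{ramos}. We prove it by deforming to a system whose zeros can be listed, as in \cite{ramos}, \cite[Section~2.2]{matousek} and \cite[Section~4]{guth}.

We deduce the theorems from the lemmas in Section~\ref{sec_grids}, and prove the lemmas in Sections~\ref{sec_sep} and~\ref{sec_zero}.

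\section{Grids on level sets}\label{sec_grids}

Let $\Conf(\R^d,p)$ be the space of tuples $(x_a)_{a\in\Fp}$ of distinct points of $\R^d$, and let
\[
\Gamma=\Conf(\R^{d_1},p)\times\dotsb\times\Conf(\R^{d_k},p).
\]
The product of symmetric groups $\Sigma_p^k$ acts on $\Gamma$ and on $\R^G=(\R^p)^{\otimes k}$ by permuting indices. Its subgroup $G$ acts by shifts: $(gx)^{(i)}_a=x^{(i)}_{a+g_i}$ for $x\in\Gamma$, and $(gy)_b=y_{b+g}$ for $y\in\R^G$. Let $\Delta\subset\R^G$ be the line of constant vectors.

Choose a set $C$ containing one vector from each pair $\pm c$ in $\Fp^k\setminus\{0\}$, and put
\[
\theta=\prod_{c\in C}\langle c,w\rangle\in\Fp[w_1,\dotsc,w_k].
\]
The choice of $C$ affects only the sign of $\theta$. Since $\theta^2=\pm\prod_{c\neq0}\langle c,w\rangle$, this is the polynomial of \cite{bbk} up to a nonzero scalar.

\begin{theorem}[\cite{bbk}]\label{thm_general}
Suppose that $\theta$ contains, with nonzero coefficient, a monomial $w_1^{s_1}\dotsm w_k^{s_k}$ in which $2s_i\leq(p-1)(d_i-1)$ for all $i$. Then every continuous $\psi\colon\Gamma\to\R$ is constant on some $G$-orbit. Consequently:
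\begin{enumerate}
\item No continuous map $\Gamma\to\R^G\setminus\Delta$ is $G$-equivariant, and so none is $\Sigma_p^k$-equivariant.
\item Every continuous $f\colon\R^{d_1}\times\dotsb\times\R^{d_k}\to\R$ is constant on some $X_1\times\dotsb\times X_k$ with $X_i\subset\R^{d_i}$ and $\abs{X_i}=p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n_i=s_i+m$, so that $n_i\leq d_im$. Apply Lemma~\ref{lem_sep} to each factor of $E=\prod_iE_{n_i}$. This gives maps $P^{(i)}\colon E_{n_i}\to\R^{d_i}$ and $km$ functions $h^{(i)}_j(u^{(i)})$ on $E$. Let $K\subset E$ be the common zero set of these functions. It is closed and $G$-invariant, and
\[
x(u)^{(i)}_a=P^{(i)}(\zeta^au^{(i)})
\]
defines a continuous equivariant map $x\colon K\to\Gamma$. By Tietze's theorem, $\psi\circ x$ extends to a continuous function $\varphi\colon E\to\R$.

Consider the functions $h^{(i)}_j$ together with the Fourier coefficients $\varphi_c$, $c\in C$. Their number is $km+\deg\theta=\sum_in_i$. The product of the linear forms given by their weights is $(w_1\dotsm w_k)^m\theta$, which contains the monomial $w_1^{n_1}\dotsm w_k^{n_k}$. By Lemma~\ref{lem_zero} they have a common zero $u$, which lies in $K$. As $\varphi$ is real, $\varphi_{-c}=\overline{\varphi_c}$, and so $\varphi_c(u)=0$ for all $c\neq0$. By Fourier inversion, $\varphi(gu)=\psi(gx(u))$ does not depend on $g$.

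For the first consequence, let $\Phi\colon\Gamma\to\R^G$ be continuous and $G$-equivariant, and take $\psi(x)=\Phi(x)_0$. Then $\psi(gx)=\Phi(x)_g$, so the image of $\Phi$ meets $\Delta$. For the second, take $\psi(x)=f(x_0^{(1)},\dotsc,x_0^{(k)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We expand $\theta$ for $k=2$, as in \cite{bbk}. Let $C$ consist of the multiples by $1,\dotsc,m$ of the vectors $(0,1)$ and $(1,b)$, $b\in\Fp$. Up to a nonzero scalar, $\theta$ equals
\[
\Bigl(w_2\prod_{b\in\Fp}(w_1+bw_2)\Bigr)^m=(w_1^pw_2-w_1w_2^p)^m
=\sum_{\ell=0}^m\pm\binom m\ell w_1^{m(2\ell+1)}w_2^{m(2(m-\ell)+1)}.
\]
No coefficient vanishes, because $m<p$. For $\ell=\lceil m/2\rceil$ we have $d=2\ell+2$, and both exponents are at most $m(d-1)$. Hence Theorem~\ref{thm_general} applies with $d_1=d_2=d$.
\end{proof}

\section{Separating equations}\label{sec_sep}

For each $r=1,\dotsc,p-1$ we write an equation that prevents the points from taking exactly $r$ distinct values. We then merge these equations in pairs.

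\begin{proof}[Proof of Lemma~\ref{lem_sep}]
Arrange $u_1,\dotsc,u_n$, padded with zeros, in a $d$-by-$m$ matrix $(z_{i\ell})$. Let the $i$-th coordinate of $P(u)$ be $2\operatorname{Re}\sum_{\ell=1}^m z_{i\ell}^{\,\ell}$, and write $x_a(u)=P(\zeta^au)$ for $a\in\Fp$. We shall find continuous functions $\eta_1,\dotsc,\eta_{p-1}\colon E_n\to\C$ such that
\begin{itemize}
\item[(a)] $\eta_r(\zeta u)=\zeta\eta_r(u)$;
\item[(b)] $\eta_r(u)^p\geq0$;
\item[(c)] $\eta_r(u)\neq0$ if there are exactly $r$ distinct points among the $x_a(u)$.
\end{itemize}
Then $h_j=\eta_{2j-1}+\eta_{2j}$, for $j=1,\dotsc,m$, are as required. Indeed, as $p$ is odd, $h_j(u)=0$ gives $\eta_{2j-1}(u)^p=-\eta_{2j}(u)^p$, and by (b) both sides are zero. So at a common zero of the $h_j$ every $\eta_r$ vanishes, and by (c) the $p$ points are distinct.

For $r=1$ take $\eta_1(u)=u_0$. Properties (a) and (b) are immediate. The $i$-th coordinate of $x_a(u)$ is
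\[
\sum_{\ell=1}^m\bigl(\zeta^{a\ell}z_{i\ell}^{\,\ell}+\zeta^{-a\ell}\bar z_{i\ell}^{\,\ell}\bigr).
\]
The characters $a\mapsto\zeta^{a\ell}$, $-m\leq\ell\leq m$, are linearly independent. So if $x_a(u)$ does not depend on $a$, then all $z_{i\ell}$ vanish and $\abs{u_0}=1$. This is (c).

For $2\leq r\leq p-1$ let $\Pi_r$ be the set of partitions of $\Fp$ into $r$ nonempty blocks. Write $\pi+1$ for the translate of a partition $\pi$ by $1$. A partition with $\pi+1=\pi$ has blocks of equal size, which is impossible as $r\nmid p$. Hence every translation orbit in $\Pi_r$ has size $p$, and we can assign to each $\pi\in\Pi_r$ a $p$-th root of unity $\omega(\pi)$ so that $\omega(\pi-1)=\zeta\omega(\pi)$. Put
\[
\delta_\pi(u)=\sum_{a,b\text{ in the same block of }\pi}\abs{x_a(u)-x_b(u)},
\]
and
\[
\eta_r(u)=\sum_{\pi\in\Pi_r}\omega(\pi)\prod_{\rho\in\Pi_r\setminus\{\pi\}}\max\bigl(0,\ \delta_\rho(u)-\delta_\pi(u)\bigr).
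\]
Property (a) follows from $\delta_\pi(\zeta u)=\delta_{\pi+1}(u)$ by reindexing the sum. The term indexed by $\pi$ is nonzero precisely when $\pi$ is the unique minimizer of $\rho\mapsto\delta_\rho(u)$ on $\Pi_r$. So at most one term is nonzero, which gives (b). Finally, suppose the $x_a(u)$ take exactly $r$ values, and let $\pi\in\Pi_r$ be the partition into the level sets of $a\mapsto x_a(u)$. Then $\delta_\rho(u)=0$ if and only if $\rho$ refines $\pi$, and for $\rho\in\Pi_r$ this means $\rho=\pi$. Thus $\pi$ is the unique minimizer, which gives (c).
\end{proof}

\section{Counting zeros}\label{sec_zero}

We use two textbook facts about smooth maps. The first is the parametric form of Sard's theorem \cite[Section~2.3]{gp}. The second expresses that the two ends of an arc have opposite signs \cite[\S\S2 and~5]{milnor}.
\begin{itemize}
\item[(T1)] Let $X$ be a manifold without boundary, $\mathcal A$ a finite-dimensional vector space, and $H\colon X\times\mathcal A\to\R^q$ a smooth submersion. Then $0$ is a regular value of $H(\cdot,A)$ for almost every $A\in\mathcal A$.
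\item[(T2)] Let $X$ be an oriented $(q+1)$-manifold with boundary, and let $H\colon X\to\R^q$ be smooth with $H^{-1}(0)$ compact. If $0$ is a regular value of both $H$ and $H|_{\partial X}$, then the signs of the Jacobian of $H|_{\partial X}$ at its zeros add up to~$0$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem_zero}]
Regard the entries $c_{ji}$ of $c_j$ as integers in $\{0,\dotsc,p-1\}$, and let $M$ be the coefficient of $w_1^{n_1}\dotsm w_k^{n_k}$ in $\prod_j\langle c_j,w\rangle$ over $\Z$. We assume that $F=(F_1,\dotsc,F_N)$ has no zero, and show that $p\mid M$.

Approximate each $F_j$ uniformly by a polynomial in the real coordinates, and apply the averaging \eqref{eq_fourier} with $c=c_j$ to that polynomial. This restores the weight and does not increase the error. As $E$ is compact, we may therefore assume that $F$ is a polynomial map in the real coordinates.

We work on $B=B_{n_1}\times\dotsb\times B_{n_k}$, where $B_n=\{u\in E_n:u_0\geq0\}$. The set $B_n$ is a closed hemisphere of dimension $2n$, bounded by the sphere $u_0=0$. So $\dim B=2N$.

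\medskip\noindent\textbf{1. A system with $M$ zeros.}
Identify $u\in B_n$ with the nonzero polynomial $u(z)=u_0z^n+u_1z^{n-1}+\dotsb+u_n$. Choose pairwise disjoint sets $Q_{ji}\subset\C$ with $\abs{Q_{ji}}=c_{ji}$, and define $L=(L_1,\dotsc,L_N)$ by
\[
L_j(u)=\prod_{i=1}^k\prod_{z\in Q_{ji}}u^{(i)}(z).
\]
This formula defines a function of weight $c_j$ on $E$.

At a zero of $L$ in $B$, select a vanishing factor from each $L_j$. The polynomial $u^{(i)}$ has at most $n_i$ roots, and $\sum n_i=N$. Hence exactly $n_i$ of the selected factors involve $u^{(i)}$, no other factor vanishes, and $u^{(i)}_0>0$. Conversely, any selection that uses each $u^{(i)}$ exactly $n_i$ times prescribes all the roots of each $u^{(i)}$, and so determines one point of $B$. There are $M$ such selections. Thus $L$ has exactly $M$ zeros in $B$, all in the interior.

The non-leading coefficients of the monic polynomials $v^{(i)}=u^{(i)}/u^{(i)}_0$ identify the interior of $B$ with $\C^N$. At a zero of $L$, the differential $dL_j$ is a nonzero complex multiple of the differential of the affine function $v^{(i)}(z)$ belonging to the selected factor. These $N$ differentials are linearly independent over $\C$ by Vandermonde's determinant. So $dL$ is a complex linear isomorphism, and all $M$ zeros are regular and have the same sign.

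\medskip\noindent\textbf{2. A homotopy.}
Let $\mathcal A$ be the space of maps $A=(A_1,\dotsc,A_N)$ in which $A_j$ is a complex polynomial, homogeneous of degree $c_{ji}$ in $u^{(i)}$ for every $i$. For each $u\in B$ the linear map $A\mapsto A(u)$ is onto $\C^N$, because every $u^{(i)}$ has a nonzero coordinate. Put
\[
H(u,t)=(1-t)\bigl(F(u)+A(u)\bigr)+tL(u),\qquad (u,t)\in B\times[0,1].
\]
For each $t$, the $j$-th component of this expression has weight $c_j$.

The product $B\times[0,1]$ is a finite union of manifolds without boundary, its open faces, obtained by taking the interior or a boundary component of each factor. Apply (T1) to each face on which $t<1$. We obtain an $A$, so small that $F+A$ has no zero, for which $0$ is a regular value of the restriction of $H$ to each of these faces. By Step~1 the same holds on the faces with $t=1$.

In particular, $H$ has no zeros on the faces of dimension less than $2N$. Deleting those faces leaves an oriented $(2N+1)$-manifold with boundary, in which $H^{-1}(0)$ is compact. By (T2), the signs of the zeros on the faces of dimension $2N$ add up to~$0$.

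\medskip\noindent\textbf{3. The count.}
The face $t=0$ contributes nothing to this sum, and the face $t=1$ contributes $\pm M$. Every other face of dimension $2N$ is given by $u^{(i)}_0=0$ for some $i$. Multiplication of $u^{(i)}$ by $\zeta$ generates a free action of $\Z/p$ on that face. It preserves the orientation, since it extends to an action of the circle. It changes $H$ by the complex matrix $\operatorname{diag}(\zeta^{c_{1i}},\dotsc,\zeta^{c_{Ni}})$, which preserves the orientation of $\C^N$. So the zeros on that face fall into orbits of $p$ zeros with equal signs. Therefore $p\mid M$, contrary to the hypothesis.
\end{proof}

\end{document}
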